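\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\renewcommand{\phi}{\varphi}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\VMO}{{\rm VMO}}
\newcommand{\Lx}{{\mathcal L}_{\xi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Rearrangement in VMO via the rising sun lemma]{Monotone rearrangement in VMO\\ via the rising sun lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 42B35, secondary 26A16, 46E30}
\keywords{vanishing mean oscillation, Campanato norm, monotone rearrangement, rising sun lemma}

\begin{abstract}
We give a short, elementary proof of the theorem of Slavin and Zatitskii that the generalized Campanato norm of a function on an interval does not grow under monotone rearrangement. The argument also covers $L^p$ oscillations for all $p\ge1$ and scale-dependent Muckenhoupt conditions.
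\end{abstract}

\maketitle

\section{Introduction}
We work on a finite interval $I$, which we may and do take to be $(0,T)$. The letters $J$ and $K$ are reserved for subintervals of $I$ of positive length, and $\av fJ=\frac1{|J|}\int_Jf$. A \emph{modulus} is a continuous non-decreasing function $\xi$ on $[0,T]$ with $\xi(0)=0$. Each modulus defines a seminorm
$$
\|\phi\|_{\Lx(I)}=\inf\big\{C>0\colon \av{\phi^2}J-\av\phi J^2\le C^2\xi^2(|J|)\text{ for all }J\subset I\big\},
$$
and $\Lx(I)$ consists of the real-valued $\phi\in L^2(I)$ for which it is finite. These classes, which go back to Spanne~\cite{Spa}, sort the functions in $\VMO$ by the rate at which their oscillation vanishes. The decreasing rearrangement of $\phi$ is
$$
\phi^*(t)=\inf\big\{\lambda\in\mathbb R\colon |\{\phi>\lambda\}|\le t\big\},\qquad t\in I.
$$
All we need to know about $\phi^*$ is that it is monotone and has the same distribution as $\phi$.

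For conditions that do not depend on the length of the interval, several approaches to sharp rearrangement estimates are available. Klemes~\cite{Klemes} treated $\BMO^1$ by means of the rising sun lemma of F.~Riesz~\cite{Riesz}, and Korenovskii~\cite{Kor1,Kor2} developed that method for reverse Jensen inequalities, which include the Muckenhoupt and Gehring conditions. Stolyarov and Zatitskiy~\cite{StZ} used Bellman functions to handle a family of classes containing $\BMO^2$ and $A_p$. Abdrakhmanov, Slavin, and Zatitskii~\cite{ASZ} adapted that technique to oscillations of the form $\inf_c\av{Q(\phi-c)}J$ with $Q$ convex and even. In $\Lx(I)$ one must also keep track of lengths. This was done by Slavin and Zatitskii, whose main result is as follows.

\begin{theorem}[\cite{SZ}]\label{th1}
For every modulus $\xi$ and every $\phi\in\Lx(I)$, the function $\phi^*$ belongs to $\Lx(I)$ and
$$
\|\phi^*\|_{\Lx(I)}\le\|\phi\|_{\Lx(I)}.
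$$
\end{theorem}

The proof in~\cite{SZ}, the only earlier one known to us, has three stages. The first deals with smooth $\xi$ for which $t^2\xi^2(t)$ is strictly convex. It uses a family of curves in a parabolic strip, an extension of Os\c{e}kowski's bound~\cite{Os} for $\inf\phi$, and an operation that cuts level sets out of $I$. Smoothness is then removed by mollification, and convexity by a majorization argument due to Nazarov. The same three stages appear in the recent work of Gunawardana~\cite{Gun} on $A_2$ weights.

Our proof uses none of these tools. We obtain Theorem~\ref{th1} from a direct comparison of two intervals, in which the modulus plays no part.

\begin{prop}\label{pr1}
Let $\phi\in L^2(I)$, and let $J\subset I$ be a compact interval on which $\phi^*$ is not a.\,e. constant. Then there is an interval $K\subset I$ such that
\begin{equation}\label{eqK}
|K|\le|J|,\qquad \av\phi K=\av{\phi^*}J,\qquad \av{\phi^2}K\ge\av{(\phi^*)^2}J.
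\end{equation}
\end{prop}

To find $K$, we apply the rising sun lemma at the level $\av{\phi^*}J$. If one of the resulting intervals is at least as long as $J$, it contains a suitable $K$ of length exactly $|J|$. If all of them are shorter than $J$, one of them serves as $K$.

Although Theorem~\ref{th1} does not require it, the square in~\eqref{eqK} can be replaced by any convex function.

\begin{theorem}\label{th2}
Let $Q$ be a convex function on an open, possibly unbounded, interval $D$, and let $\phi\colon I\to D$ be such that $\phi$ and $Q(\phi)$ are integrable. Let $J\subset I$ be a compact interval on which $\phi^*$ is not a.\,e. constant. Then there is an interval $K\subset I$ such that
\begin{equation}\label{eqQ}
|K|\le|J|,\qquad \av\phi K=\av{\phi^*}J,\qquad \av{Q(\phi)}K\ge\av{Q(\phi^*)}J.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
Let $\eta\colon(0,T]\to[0,\infty)$ be non-decreasing and $\phi\in L^1(I)$. Each of the following conditions passes from $\phi$ to $\phi^*$:
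\begin{enumerate}
\item[(a)] $\av{|\phi-\av\phi J|^p}J\le\eta(|J|)$ for all $J\subset I$, where $1\le p<\infty$;
\item[(b)] $\phi>0$ and $\av\phi J\av{\phi^{-1/(p-1)}}J^{p-1}\le\eta(|J|)$ for all $J\subset I$, where $1<p<\infty$.
\end{enumerate}
\end{corollary}

Part~(b) with $p=2$ contains the main theorem of~\cite{Gun}. Part~(a) with constant $\eta$ is the statement about $\BMO^p$ asserted by Klemes; see the discussion in the introduction of~\cite{ASZ}.

Section~\ref{main} contains the entire proof of Theorem~\ref{th1}, including that of Proposition~\ref{pr1}. The two supplementary statements are proved in Section~\ref{convex}.

\begin{remark}
Applying the rising sun lemma at the level $\av{\phi^*}J$ is Klemes's idea~\cite{Klemes}, and using it to compare convex averages, with no control of lengths, is Korenovskii's~\cite{Kor1,Kor2}. Case~2 below is a version of their argument; a similar use of signs to discard $I\setminus J$ occurs in~\cite{ASZ}. What we add is the bound $|K|\le|J|$, which comes from part~(ii) of Lemma~\ref{sun} and Case~1. The continuity argument behind~(ii) is the familiar one for horizontal chords of a graph. An interval of fixed length is also slid in~\cite{SZ}, there in order to match the ratio $\langle\phi^2\rangle/\langle\phi\rangle$.
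\end{remark}

\section{Proof of Theorem~\ref{th1}}\label{main}

\subsection{The rising sun lemma}
We prove Riesz's lemma in a form that also yields subintervals of any prescribed length.

\begin{lemma}\label{sun}
Let $\phi\in L^1(I)$ and $m\ge\av\phi I$. There is an at most countable, possibly empty, family of disjoint open intervals $I_k\subset I$ such that
\begin{enumerate}
\item[(i)] $\phi\le m$ a.\,e. on $I\setminus\bigcup_kI_k$;
\item[(ii)] whenever $0<d\le|I_k|$, there is an interval $K\subset I_k$ with $|K|=d$ and $\av\phi K=m$. In particular, $\av\phi{I_k}=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in[0,T]$ put
$$
F(x)=\int_0^x(\phi-m),\qquad M(x)=\min_{[0,x]}F,\qquad G(x)=\max\{M(x),F(T)\}.
$$
The function $G$ is continuous and non-increasing. Since $F(T)\le0=F(0)$, it agrees with $F$ at $0$ and at $T$. Let $I_k$ be the components of the open set $\{F\ne G\}\subset I$.

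The restriction of $F$ to the set $\{F=G\}$ is non-increasing, and this set has at most countably many isolated points. Hence $\phi-m=F'\le0$ a.\,e. on it, which is~(i).

If $F(x)>G(x)$, then $F(x)>M(x)$, so $M$ is constant near $x$. If $F(x)<G(x)$, then $M(x)<G(x)=F(T)$, so $G=F(T)$ near $x$. Therefore $G$ is constant on each $I_k=(\alpha,\beta)$. The difference $H=F-G$ vanishes at $\alpha$ and $\beta$ and keeps one sign between them. The continuous function
$$
x\mapsto\int_x^{x+d}(\phi-m)=H(x+d)-H(x),\qquad \alpha\le x\le\beta-d,
$$
has the endpoint values $H(\alpha+d)$ and $-H(\beta-d)$, whose product is non-positive. Thus it has a zero, which is~(ii).
\end{proof}

\subsection{The choice of $K$ and the end of the proof}

\begin{proof}[Proof of Proposition~\ref{pr1}]
Write $\psi=\phi^*$ and $m=\av\psi J$. We use only that $\psi$ is monotone (in either direction) and equidistributed with $\phi$. These properties and~\eqref{eqK} are unaffected if we change the sign of both functions or add the same constant to both. So we may assume that $m\ge\av\phi I$ and $\min_J\psi=0$. With $b=\max_J\psi$, monotonicity gives
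\begin{equation}\label{eqJ}
0\le\psi\le b\quad\text{on }J,\qquad\qquad \psi\notin(0,b)\quad\text{on }I\setminus J.
\end{equation}
Take the intervals $I_k$ from Lemma~\ref{sun}. Since $\psi$ is not a.\,e. constant on $J$, we have $m>0$ and $|\{\phi>m\}|=|\{\psi>m\}|>0$. By~(i), there is at least one $I_k$.

\smallskip
\emph{Case 1: $|I_k|\ge|J|$ for some $k$.} By~(ii), there is an interval $K$ with $|K|=|J|$ and $\av\phi K=m$. Equidistribution and~\eqref{eqJ} give
\begin{equation}\label{eq1}
\int_K\phi(\phi-b)\ge\int_{\{0<\phi<b\}}\phi(\phi-b)=\int_{\{0<\psi<b\}}\psi(\psi-b)=\int_J\psi(\psi-b),
\end{equation}
where the inequality holds because $\{0<\phi<b\}$ is exactly the set on which the integrand is negative. Dividing by $|K|=|J|$ and adding $bm$, we get $\av{\phi^2}K\ge\av{\psi^2}J$.

\smallskip
\emph{Case 2: $|I_k|<|J|$ for all $k$.} Let $E=\bigcup_kI_k$ and $c=\av{\psi^2}J/m$. From $m^2\le\av{\psi^2}J\le bm$ we get $m\le c\le b$. We claim that
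\begin{equation}\label{eq2}
\int_E\phi(\phi-c)\ge\int_{\{\phi>0\}}\phi(\phi-c)=\int_{\{\psi>0\}}\psi(\psi-c)\ge\int_J\psi(\psi-c)=0.
\end{equation}
For the first inequality, note that the integrand is non-negative where $\phi\le0$, and non-positive a.\,e. on $\{\phi>0\}\setminus E$, where $\phi\le m\le c$ by~(i). The second holds because, by~\eqref{eqJ}, $\psi\ge b\ge c$ on $\{\psi>0\}\setminus J$ and $\psi=0$ on $J\setminus\{\psi>0\}$.

By~\eqref{eq2}, one of the intervals $K=I_k$ satisfies $\int_K\phi(\phi-c)\ge0$. For this interval, $|K|<|J|$, $\av\phi K=m$, and $\av{\phi^2}K\ge cm=\av{\psi^2}J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $C>\|\phi\|_{\Lx(I)}$ and let $J\subset I$ be a compact interval. Either the oscillation of $\phi^*$ on $J$ is zero, or Proposition~\ref{pr1} gives
$$
\av{(\phi^*)^2}J-\av{\phi^*}J^2\le\av{\phi^2}K-\av\phi K^2\le C^2\xi^2(|K|)\le C^2\xi^2(|J|).
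$$
Since $\phi^*\in L^2(I)$, the resulting bound extends to every $J\subset I$ by exhausting $J$ with compact intervals. Thus $\|\phi^*\|_{\Lx(I)}\le C$, and it remains to let $C$ decrease to $\|\phi\|_{\Lx(I)}$.
\end{proof}

\section{Proof of Theorem~\ref{th2} and Corollary~\ref{cor1}}\label{convex}
The inequalities in~\eqref{eq1} and~\eqref{eq2} depend only on the signs of the integrands. Any convex function can be given the required signs by subtracting an affine one.

\begin{proof}[Proof of Theorem~\ref{th2}]
Note that $\phi^*$ maps $I$ into $D$. We keep the notation, the normalization, and the two cases from the proof of Proposition~\ref{pr1}; the normalization merely composes $Q$ with an affine map. For intervals $K$ with $\av\phi K=m$, the last inequality in~\eqref{eqQ} does not change when an affine function is subtracted from $Q$.

In Case~1, arrange that $Q(0)=Q(b)=0$. Then $Q\le0$ on $(0,b)$ and $Q\ge0$ on the rest of $D$. With the same $K$ as before,
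$$
\int_KQ(\phi)\ge\int_{\{0<\phi<b\}}Q(\phi)=\int_{\{0<\psi<b\}}Q(\psi)=\int_JQ(\psi),
$$
and we divide by $|K|=|J|$.

In Case~2, arrange that $Q(0)=0$ and $\av{Q(\psi)}J=0$, which is possible since $m>0$. Jensen's inequality gives $Q(m)\le0$, and averaging the inequality $Q(\psi)\le\psi\,Q(b)/b$ over $J$ gives $Q(b)\ge0$. By convexity, $Q\le0$ on $[0,m]$ and $Q\ge0$ on $D\setminus(0,b)$. Hence, exactly as in~\eqref{eq2},
$$
\int_EQ(\phi)\ge\int_{\{\phi>0\}}Q(\phi)=\int_{\{\psi>0\}}Q(\psi)\ge\int_JQ(\psi)=0,
$$
and some $K=I_k$ satisfies $\av{Q(\phi)}K\ge0=\av{Q(\psi)}J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The hypothesis with $J=I$ shows that $\phi\in L^p(I)$ in~(a) and $\phi^{-1/(p-1)}\in L^1(I)$ in~(b). By exhaustion, it is therefore enough to consider compact $J$. If $\phi^*$ is a.\,e. constant on $J$, the left-hand side for $\phi^*$ takes its least possible value, $0$ in~(a) and $1$ in~(b), so it does not exceed the left-hand side for $\phi$. Otherwise, apply Theorem~\ref{th2} with $Q(y)=|y-\av{\phi^*}J|^p$ on $\mathbb R$ in~(a), or with $Q(y)=y^{-1/(p-1)}$ on $(0,\infty)$ in~(b). The left-hand side for $\phi^*$ on $J$ is then at most that for $\phi$ on $K$, and so at most $\eta(|K|)\le\eta(|J|)$.
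\end{proof}

\end{document}
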